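\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill\rule{3mm}{3mm}}
\newcommand{\so}{{\rm so}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widehat{M}}
\newcommand{\bM}{{\bf M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Integrable discretizations of the Euler--Manakov top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All smooth Poisson discretizations of the $n$--dimensional Euler--Manakov top
which conserve the energy and the Casimir functions are determined. They
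necessarily conserve all Manakov integrals. For small step size each of them has
a unique normal form, valid also on singular level sets, as a product of
$\lfloor (n-1)^2/4\rfloor$ plane rotations built from eigenvectors of the Lax
matrix. Such a product is Poisson iff an explicit one--form is closed on the
coadjoint orbits. We find the symplectic lifts of all these maps to
$T^*{\rm SO}(n)$, together with their interpolating Hamiltonians. The
discretizations of Bobenko, Lorbeer and Suris appear as the simplest case for
$n=3$.
\end{abstract}

\section{Introduction}

The discrete time dynamics of a rigid body goes back to Veselov \cite{V} and to
Moser and Veselov \cite{MV}, who discretized the free top in any dimension by
factorizing matrix polynomials (see also \cite{DLT}, \cite{Su}). Their map keeps
both the integrals and the Poisson bracket of the continuous system. Bobenko,
Lorbeer and Suris \cite{BLS} showed that in dimension three it is far from being
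the only such map. They introduced a family depending on an arbitrary function,
singled out its Poisson members, and solved these in elliptic functions. Among
the problems they left open were the lift of their maps to the rotation group
and the extension of their results to the general Euler--Manakov top.

Most of the later progress concerns dimension three. The order of the
Moser--Veselov map was raised in \cite{MZ} and made arbitrary in \cite{HV}.
Fedorov \cite{F2} found an explicit B\"acklund transformation which acts also on
SO(3), and Tsiganov \cite{T} derived further maps from the arithmetic of
divisors. The birational map of Hirota and Kimura \cite{HK} deforms the integrals
and the bracket \cite{PS}, and so belongs to a different class. In higher
dimensions there are the Moser--Veselov map, which covers the physical inertia
tensors, and general schemes producing translations on Jacobians of spectral
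curves \cite{F1}, \cite{KV}. These works construct particular maps. To our
knowledge, no description of all integrable discretizations has been given for
any $n\ge4$.

The present paper gives such a description, for every $n\geq 3$ and every Manakov
inertia operator with distinct parameters $a_i$. As in \cite{BLS}, we ask only
that the maps be Poisson and conserve the Casimir functions and the energy. We
prove that they then conserve all Manakov integrals and have a unique normal form
as a product of reflections (Theorems \ref{normal} and \ref{main}). The Poisson
property of such a product is expressed by one equation,
$\sum d\lambda_j\wedge d\alpha_j=0$, for the points of the spectral curve which
label the reflections (Theorem \ref{criterion}). Theorem \ref{lift} finds the
symplectic lifts to the group and their interpolating Hamiltonians. This settles
the two problems of \cite{BLS} mentioned above. For $n\ge4$ the answer differs
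from the three--dimensional one: it no longer suffices that the map be a constant
shift on each Liouville torus.

Several of our tools are known. A single reflection comes from the simplest
dressing factor of soliton theory, cf.\ \cite{TU}. The link between its parameter
and the spectral curve is the spectrality property of Kuznetsov and Sklyanin
\cite{KS}. Pairing two B\"acklund transformations to get a map close to the
identity is done in \cite{HKR}. Zullo \cite{Z} used spectrality to write
B\"acklund transformations as Hamiltonian flows, and proposed tuning their
parameters so as to follow a given flow on a fixed orbit. That conservation of
energy strongly restricts a symplectic scheme was observed by Ge and Marsden
\cite{GM}. Our main point is that reflections with variable parameters produce
{\it every} integrable discretization, uniquely and smoothly across the singular
level sets.

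\section{The Euler--Manakov top}

Let $n\ge3$, and let $A={\rm diag}(a_1,\dots,a_n)$, $B={\rm diag}(b_1,\dots,b_n)$
be real matrices, with pairwise distinct $a_i$. The equations of the top
\cite{M} for $g\in{\rm SO}(n)$, $M\in\so(n)$ are
\begin{equation}\label{top}
\dot M=[M,\Omega(M)],\qquad \dot g=g\,\Omega(M),\qquad
\Omega_{ij}=\frac{b_i-b_j}{a_i-a_j}\,M_{ij}.
\end{equation}
The free rigid body with the mass matrix $J$ corresponds to $A=J^2$, $B=J$. We
assume that $B$ is not a linear combination of $I$ and $A$. This excludes only the
case $\dot M\equiv0$.

Put $\la\xi,\eta\ra=-\frac12{\rm tr}\,\xi\eta$ and $|M|^2=\la M,M\ra$. A function
$f$ on $\so(n)$ has the Hamiltonian vector field $X_f=[M,\nabla f]$. The
symplectic leaves are the adjoint orbits, with the form
$\varpi([M,\xi],[M,\eta])=\la M,[\xi,\eta]\ra$. The Hamilton function of
(\ref{top}) is $H=\frac12\la M,\Omega(M)\ra$. On
$T^*{\rm O}(n)={\rm O}(n)\times\so(n)$ we have the canonical one--form
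\[
\theta=\la M,g^{-1}dg\ra .
\]
There $f(M)$ generates the flow $\dot g=g\nabla f$, $\dot M=X_f$, whose vector
field contracts with $d\theta$ to $-df$. The spatial momentum $gMg^{-1}$ is
conserved by this flow, and on its level sets $d\theta$ is the pull--back of
$\varpi$.

The Manakov integrals $c_{pq}$ are defined by
\begin{equation}\label{P}
P(\eps,\alpha)=\det(\alpha I-A-\eps M)=P_0(\alpha)+
\sum_{p\ge1,\;q\geq 0,\;2p+q\le n}c_{pq}(M)\,\eps^{2p}\alpha^q,
\end{equation}
where $P_0(\alpha)=\prod(\alpha-a_i)$. They are in involution \cite{M},
\cite{MF}, and their number is $N=\lfloor n^2/4\rfloor$. Those with $2p+q=n$ are
Casimir functions. We call the other ones {\it essential}. There are
\[
d=\lfloor(n-1)^2/4\rfloor
\]
of them, and $N+d=\dim\so(n)$. We also denote them by $c_1,\dots,c_d$, their
Hamiltonian vector fields by $X_1,\dots,X_d$, and the joint flow of these fields
by $\Phi^\tau$, $\tau\in\R^d$.

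Fix an arbitrary $r>0$, and put
\[
U=\{M:|M|\le r\},\qquad \eps_*=\frac1{2r}\min_{i\ne j}|a_i-a_j| .
\]
For $M\in U$ and real $|\eps|<\eps_*$, the matrix $A+\eps M$ has exactly one
eigenvalue $\alpha_k(\eps,M)$ in the disc of radius $r\eps_*$ around $a_k$. It is
real, simple and even in $\eps$, and it depends on $M$ only through the $c_{pq}$.
The function
\begin{equation}\label{chi}
\chi_k(\eps,M)=\frac{a_k-\alpha_k(\eps,M)}{\eps^2}
\end{equation}
is analytic also at $\eps=0$. The terms of order $\eps^2$ in (\ref{P}) give
\begin{equation}\label{H}
\chi_k(0,M)=\frac{\sum_qc_{1q}a_k^q}{P_0'(a_k)}
=\sum_{j\ne k}\frac{M_{kj}^2}{a_k-a_j},\qquad
H=\frac12\sum_kb_k\,\chi_k(0,M).
\end{equation}
Thus $H=\sum\nu_{pq}c_{pq}$ with constant coefficients. The coefficients of the
essential integrals form a vector $\nu\in\R^d$, $\nu\neq0$, and the solutions of
the top are $M(t)=\Phi^{t\nu}M(0)$.

\section{Discretizations}

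\begin{definition}
A discretization of the top is a family of diffeomorphisms $F_h:U\to U$,
$|h|<h_0$, of class $C^\infty$ in $(M,h)$, which conserve the Casimir functions
and satisfy
\[
F_h(M)=M+h[M,\Omega(M)]+O(h^2).
\]
It is called isospectral if it conserves all $c_{pq}$. It is called integrable if
the maps $F_h$ are Poisson and conserve $H$.
\end{definition}

For $n=3$ the last notion is that of \cite{BLS}, taken in the smooth category.
Throughout, objects on $U$ are understood to be defined, with the stated
properties, on a slightly larger ball, and we decrease $h_0$ whenever necessary.

The {\it generator} of a discretization is the vector field
$Y_h=(\partial_hF_h)\circ F_h^{-1}$. It is tangent to the orbits. If the maps
$F_h$ are Poisson, it preserves $\varpi$. The following fact is known
\cite{GW}; we recall a proof which takes care of parameters.

\begin{lemma}\label{ham}
Let $Y$ be a smooth vector field on $U$, tangent to the orbits and preserving
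$\varpi$. Then $Y=X_S$ for a smooth function $S$. This function may be chosen to
depend linearly on $Y$, and smoothly on any parameters contained in $Y$.
\end{lemma}
{\bf Proof.} On each orbit the one--form $[M,\eta]\mapsto-\la Y(M),\eta\ra$ equals
$-\iota_Y\varpi$, so it is closed. The orbits are simply connected. Let $S$ be, on
each of them, the primitive with zero mean value. The pull--back of our form to
${\rm Spin}(n)$ under $k\mapsto k^{-1}Mk$ depends smoothly on $M$ and on the
parameters. Since ${\rm Spin}(n)$ is simply connected, so does its primitive
$C(k,M)=S(k^{-1}Mk)-S(M)$. Hence $S(M)=-\int C(k,M)\,dk$ is smooth, where $dk$ is
the normalized Haar measure. \qed

\section{Commuting flows and isospectral discretizations}

We show first that an isospectral discretization is a shift along the commuting
flows, by an amount which remains smooth where the Liouville foliation
degenerates. A matrix is called {\it cyclic} if all its eigenspaces are
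one--dimensional. The next lemma is proved in Appendix A.

\begin{lemma}\label{indep}
The vectors $X_1(M),\dots,X_d(M)$ are linearly independent if $M+zA$ is cyclic for
all $z\in\C$. The set where they are dependent has codimension at least two in
$\so(n,\C)$.
\end{lemma}

\begin{lemma}\label{division}
Let $Y_h$ be a vector field on $U$, smooth in $(M,h)$, which annihilates all
$c_{pq}$. Then $Y_h=\sum_iu_i(M,h)X_i$ with unique smooth functions $u_i$.
\end{lemma}
{\bf Proof.} At a generic point, a linear relation among the $dc_{pq}$ gives one
among the $X_i$. So it involves only the Casimir functions, and is trivial. Hence
the common kernel of the $dc_{pq}$ has generically the dimension $d$, and is
spanned by the $X_i$. A polynomial vector field in this kernel is therefore a
combination of the $X_i$ with rational coefficients. By Cramer's rule and Lemma
\ref{indep} these are regular outside a set of complex codimension two, so they
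are polynomials. In other words, for the ring ${\cal R}$ of real polynomials on
$\so(n)$, the sequence
\[
0\longrightarrow{\cal R}^d\longrightarrow{\cal R}^{N+d}\longrightarrow{\cal R}^N,
\qquad u\mapsto\sum u_iX_i,\quad Y\mapsto\big(Y(c_{pq})\big),
\]
is exact.

The ring of real analytic germs at a point $(M,h)$ is flat over ${\cal R}$. By
Malgrange's theorem \cite[Ch.~VI, Cor.~1.12]{Ma}, the ring of $C^\infty$ germs is
flat over the ring of analytic ones. So the sequence remains exact over the
$C^\infty$ germs. This gives the $u_i$ near each point, and by uniqueness they
agree on overlaps. \qed

\begin{proposition}\label{shift}
The isospectral discretizations are exactly the families
\begin{equation}\label{Ftau}
F_h(M)=\Phi^{\tau(M,h)}M,\qquad \tau(M,h)=h\nu+O(h^2),
\end{equation}
with a smooth function $\tau$, which is determined by $F_h$. If the maps $F_h$ are
Poisson, then $\tau(\Phi^tM,h)=\tau(M,h)$ for all $t\in\R^d$.
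\end{proposition}
{\bf Proof.} Write the generator as in Lemma \ref{division}, and put
$\tau(M,h)=\int_0^hu(F_sM,s)\,ds$. For a fixed $M$, both sides of the first
equation in (\ref{Ftau}) solve
\[
\frac{dx}{dh}=\sum_iu_i(F_hM,h)\,X_i(x),\qquad x(0)=M,
\]
because the $X_i$ commute. Hence they coincide. Also, $u(M,0)=\nu$. Conversely, for
small $h$ any map (\ref{Ftau}) conserves the integrals and is $C^1$--close to the
identity, so it is a diffeomorphism of $U$.

Where the $X_i$ are independent, the stabilizer of $M$ in $\R^d$ is discrete. There
$\tau$ is determined by continuity in $h$, and such points are dense. Finally, an
isospectral Poisson map commutes with $\Phi^t$. Then $\tau(\Phi^tM,h)$ also
satisfies (\ref{Ftau}), and the last claim follows from uniqueness. \qed
\vspace{2mm}

For $n=3$ the last condition is also sufficient for the Poisson property
\cite{BLS}. For $n\ge4$ it is not. Indeed, $\tau=h\nu+h^2(c_2,0,\dots,0)$ satisfies
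it. If the corresponding maps were Poisson, the vector field $c_2X_1$ would
preserve $\varpi$. But $dc_2\wedge dc_1$ does not vanish on the orbits.

\section{Special discretizations}

Let $\lambda\in\R$, and let $v$ be a real unit eigenvector of $M+\lambda A$. Since
$v^{\rm T}Mv=0$, we have
\begin{equation}\label{mirror}
Mv=\lambda(\alpha I-A)v,\qquad \alpha=v^{\rm T}Av .
\end{equation}
We call $(\lambda,v)$ a {\it mirror} of $M$, and associate with it the
{\it reflection}
\begin{equation}\label{refl}
\widehat g=gR,\qquad \wM=RMR,\qquad R=I-2\pi,\qquad \pi=vv^{\rm T}.
\end{equation}
It obviously conserves the spatial momentum.

\begin{lemma}\label{basic}
The reflection {\rm(\ref{refl})} has the Lax representation
\begin{equation}\label{Lax}
(\wM+zA)(zI+\lambda R)=(zI+\lambda R)(M+zA),\qquad z\in\C,
\end{equation}
and therefore conserves all $c_{pq}$. For arbitrary variations of
$(g,M,\lambda,v)$ subject to {\rm(\ref{mirror})} and $|v|=1$, we have
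\begin{equation}\label{defect}
\widehat\theta-\theta=-\lambda\,d\alpha .
\end{equation}
\end{lemma}
{\bf Proof.} By (\ref{mirror}), $M\pi=\lambda(\alpha I-A)\pi$,
$\pi M=-\lambda\pi(\alpha I-A)$ and $\pi M\pi=0$. Hence
\[
\wM-M=2\lambda[A,\pi]=\lambda(RA-AR).
\]
Together with $\wM R=RM$, this is (\ref{Lax}). Further,
$dR\,R=2(dv\,v^{\rm T}-v\,dv^{\rm T})$ and $dv^{\rm T}v=0$, so that
\[
\widehat\theta-\theta=\la M,dR\,R\ra=2\,dv^{\rm T}Mv
=-2\lambda\,dv^{\rm T}Av=-\lambda\,d\alpha .\qquad\qed
\]

By a {\it special map} we mean a composition of an even number of reflections
$R_1,\dots,R_s$, in which $(\lambda_j,v_j)$ is a mirror of the matrix produced by
the preceding reflections. The quantities $\lambda_j$ and $R_j$ may be arbitrary
smooth functions of the initial matrix $M$, on an open union of orbits. Thus
\begin{equation}\label{special}
\wM=\omega^{\rm T}M\omega,\qquad \omega=R_1\cdots R_s\in{\rm SO}(n).
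\end{equation}
A {\it special discretization} is a discretization consisting of special maps.

A supply of mirrors is provided by the eigenvalues $\alpha_k$. Let $T_k(\eps)$ be
the map (\ref{refl}) in which $v$ is the eigenvector of $A+\eps M$ with the
eigenvalue $\alpha_k(\eps,M)$. Here $\lambda=1/\eps$ and $\alpha=\alpha_k$. This
map is analytic in $\eps$ for $|\eps|<\eps_*$. For $\eps=0$, the matrix $R$ changes
the sign of the $k$th coordinate.

\begin{lemma}\label{flow}
On ${\rm O}(n)\times U$, the map $T_k(\eps')\circ T_k(-\eps)$ is the time--one map
of the Hamilton function $\int_\eps^{\eps'}\chi_k(x,M)\,dx$.
\end{lemma}
{\bf Proof.} Regard $\eps\neq0$ as an additional variable. By (\ref{defect}), the
pull--back of $d\theta$ under $T_k$ is $d\theta+\eps^{-2}d\eps\wedge d\alpha_k$. So
$T_k(\eps)$ is symplectic, and for each tangent vector $w$ of the phase space
\[
d\theta\big(\partial_\eps T_k,\,T_{k*}w\big)=\eps^{-2}d_M\alpha_k(w)
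=-d_M\chi_k(w).
\]
Since $T_k(\eps)$ conserves $\chi_k(\eps,\cdot)$, this says that
$\partial_\eps T_k$ is the Hamiltonian vector field of $\chi_k(\eps,\cdot)$,
evaluated at the image point. By continuity this holds also for $\eps=0$.

The functions $\chi_k(x,\cdot)$ are in involution. Hence $T_k(\eps)$ is the
composition of $T_k(0)$ with the time--one map of $\int_0^\eps\chi_k\,dx$. The map
$T_k(0)$ is a symplectic involution conserving the integrals, so it commutes with
all these flows. It remains to use that $\chi_k$ is even in $x$. \qed

\section{Poisson property and normal form}

With a special map (\ref{special}) we associate the one--form
\begin{equation}\label{beta}
\beta=\sum_{j=1}^s\lambda_j\,d\alpha_j,\qquad \alpha_j=v_j^{\rm T}Av_j .
\end{equation}

\begin{theorem}\label{criterion}
A special map is Poisson iff $d\beta=\sum_jd\lambda_j\wedge d\alpha_j$ vanishes on
every orbit. If $\xi(M)\in\so(n)$ is smooth and commutes with $M$, then the map
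\begin{equation}\label{up}
(g,M)\mapsto(g\,e^{\xi}\omega,\;\omega^{\rm T}M\omega)
\end{equation}
is symplectic iff the form $\beta+\la\xi,dM\ra$ is closed.
\end{theorem}
{\bf Proof.} We have $e^{-\xi}de^\xi=\int_0^1e^{-t\xi}\,d\xi\,e^{t\xi}dt$. Since
$[M,\xi]=0$, the substitution $g\mapsto ge^\xi$ adds $\la M,d\xi\ra$ to $\theta$.
Summing (\ref{defect}) over the reflections, we find for the map (\ref{up}):
\[
\widehat\theta-\theta=d\la M,\xi\ra-\la\xi,dM\ra-\beta .
\]
This proves the second statement. Now take $\xi=0$, and restrict this formula to a
level set of the spatial momentum. We obtain $\widehat\varpi-\varpi=-d\beta$ on each
orbit. A map which sends each orbit to itself is Poisson iff it preserves
$\varpi$. \qed
\vspace{2mm}

We now single out a family of special maps which contains every isospectral
discretization exactly once. Fix numbers
$0<e_1<\dots<e_{\lfloor n/2\rfloor}<\eps_*$. Let the index $j$ run through the $d$
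pairs
\begin{equation}\label{nodes}
j=(l,k),\qquad l\ge1,\quad 1\le k\le n-2l,
\end{equation}
and let $e\in\R^d$ be the vector whose $j$th component is $e_l$. For
$\eps=(\eps_j)$ close to $e$, put
\begin{equation}\label{T}
\cT(\eps)=\prod_{j=(l,k)}T_k(\eps_j)\circ T_k(-e_l).
\end{equation}
By Lemma \ref{flow} the $d$ factors commute, and $\cT(e)$ is the identity. Each
factor consists of two reflections, so it acts by a rotation in a plane.

Differentiating $P(x,\alpha_k)=0$, we get
$d_M\chi_k=\sum x^{2p-2}\alpha_k^q\,dc_{pq}/P_\alpha$, where
$P_\alpha=\partial P/\partial\alpha$. So Lemma \ref{flow} gives
\begin{equation}\label{Abel}
\cT(\eps)M=\Phi^{\cA(\eps,M)}M,\qquad
\cA_{pq}(\eps,M)=\sum_{j=(l,k)}\int_{e_l}^{\eps_j}
\frac{x^{2p-2}\,\alpha_k(x,M)^q}{P_\alpha\big(x,\alpha_k(x,M)\big)}\,dx ,
\end{equation}
where $2p+q\le n-1$. Notice that $\cA$ depends on $M$ only through the integrals.

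\begin{lemma}\label{interp}
The matrix ${\cal J}(M)=\partial\cA/\partial\eps\,|_{\eps=e}$ is invertible for
every $M\in U$.
\end{lemma}
{\bf Proof.} Give $u$ the weight 2 and $\alpha$ the weight 1. A linear relation
among the rows of ${\cal J}$ is a polynomial $\sum t_{pq}u^{p-1}\alpha^q$ of weight
at most $n-3$ which vanishes at all the points $(e_l^2,\alpha_k(e_l,M))$ with
$(l,k)$ from (\ref{nodes}). On the line $u=e_1^2$ it has $n-2$ distinct roots, so it
is divisible by $u-e_1^2$. The quotient has weight at most $n-5$, and has $n-4$
distinct roots on the line $u=e_2^2$. Continuing in this way, we arrive at a
quotient of negative weight. So the polynomial is zero. \qed

\begin{theorem}\label{normal}
For $h$ small enough, the isospectral discretizations are exactly the families
\begin{equation}\label{NF}
F_h(M)=\cT\big(\eps(M,h)\big)M,\qquad
\eps(M,h)=e+h\,{\cal J}(M)^{-1}\nu+O(h^2),
\end{equation}
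with a smooth function $\eps(M,h)$, which is determined by $F_h$. The map $F_h$ is
Poisson iff
\begin{equation}\label{master}
\sum_jd\lambda_j\wedge d\alpha_j=0\quad\mbox{on every orbit},
\end{equation}
where $\lambda_j=1/\eps_j(M,h)$ and $\alpha_j=\alpha_k(\eps_j(M,h),M)$ for
$j=(l,k)$.
\end{theorem}
{\bf Proof.} We have $\cA(e,M)=0$, and $U$ is compact. By Lemma \ref{interp} and
the implicit function theorem, the equation
\[
\cA\big(\eps(M,h),M\big)=\tau(M,h)
\]
defines, for small $h$, a one--to--one correspondence between the smooth functions
$\tau$ from (\ref{Ftau}) and the smooth functions $\eps$ from (\ref{NF}). The first
statement now follows from (\ref{Abel}) and Proposition \ref{shift}.

The map (\ref{NF}) is special, with
\begin{equation}\label{betaNF}
\beta=\sum_{j=(l,k)}\Big(\lambda_j\,d\alpha_j-e_l^{-1}\,d\alpha_k(e_l,M)\Big).
\end{equation}
The subtracted terms are exact, so the second statement follows from Theorem
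\ref{criterion}. \qed

\section{Conservation of energy}

For $n\geq4$, the energy is only one of $d\ge2$ essential integrals. We shall see
that for Poisson discretizations its conservation forces that of all the others.

For $c=(c_{pq})\in\C^N$ let $C_c$ be the projective plane curve $P(\eps,\alpha)=0$,
and let $\cD\subset\C^N$ be the set of those $c$ for which it is singular. The curve
carries the involution $\sigma:\eps\mapsto-\eps$. For $c\notin\cD$, the
differentials $\eps^i\alpha^qd\eps/P_\alpha$ with $i+q\le n-3$ form a basis of the
holomorphic ones. Hence the $d$ differentials
\[
\eta_{pq}=\frac{\eps^{2p-2}\alpha^q\,d\eps}{P_\alpha},\qquad 2p+q\le n-1,
\]
which appeared in (\ref{Abel}), form a basis of the anti--invariant ones.

Let $H^-$ be the anti--invariant part of $H_1(C_c,\C)$. It has dimension $2d$, and
the intersection form makes it a symplectic space. Let $\Pi_c:H^-\to\C^d$ assign to
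a cycle the periods of the $\eta_{pq}$. This map is injective on real cycles, and
sends the integer ones to a lattice. The following lemma is proved in Appendix B.

\begin{lemma}\label{monodromy}
For $n\ge4$ the set $\cD$ is a proper algebraic subset of $\C^N$, and the image of
$\pi_1(\C^N\setminus\cD)$ is Zariski dense in ${\rm Sp}(H^-)$.
\end{lemma}

\begin{proposition}\label{nonres}
For $n\geq4$, the points $M$ whose trajectory $\{\Phi^{t\nu}M:t\in\R\}$ is dense in
$\{\Phi^\tau M:\tau\in\R^d\}$ form a dense subset of $U$.
\end{proposition}
{\bf Proof.} The $c_{pq}$ are functionally independent, so the matrices $M$ with a
smooth curve $C_c$ are dense. Take such an $M$. An eigenspace of $M+zA$ of dimension
greater than one would give a singular point of $C_c$, with $\eps=1/z$. So all these
matrices are cyclic, and their eigenvectors form a line bundle over $C_c$. In
particular, $M$ has simple spectrum, so that the Casimir functions are independent
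there. By Lemma \ref{indep}, $M$ lies on a regular Liouville torus, and the nearby
tori are parametrized by an open set of values $c\in\R^N$.

We first express the periods of this torus through those of the curve. This is a
form of the classical linearization \cite{AM}. Suppose that $\Phi^\tau M=M$. By
Lemma \ref{interp}, for a large integer $m$ we can solve $\cA(\eps,M)=\tau/m$. Then
$\cT(\eps)^mM=M$. So we have a closed chain of reflections, with mirrors at some
points $p_i=(1/\lambda_i,\alpha_i)\in C_c$. Since the integrands in (\ref{Abel}) are
even,
\begin{equation}\label{sum}
\sum_i\int_{\sigma p_i}^{p_i}\eta_{pq}=2\tau_{pq},
\end{equation}
where the paths run along the real branches $\alpha_k(x)$.

Consider one of these reflections, with the mirror $(\lambda,v)$ at the point $p$.
By (\ref{Lax}), the matrix
\[
G(z)=I-\pi+\frac{z-\lambda}{z+\lambda}\,\pi
\]
maps the eigenvector bundle of $M+zA$ to that of $\wM+zA$. It is holomorphic and
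invertible for $z\ne\pm\lambda$, including $z=\infty$. For $z=\pm\lambda$ the
eigenvalues are simple, so $z$ is a local coordinate on the curve. Let $\psi$ be a
non--vanishing local section of the first bundle. Over $z=\lambda$, the vector $\psi$
is parallel to $v$ only at $p$, and there $G\psi$ has a simple zero. Over
$z=-\lambda$ we use $M-\lambda A=-(M+\lambda A)^{\rm T}$. It shows that
$v^{\rm T}\psi\neq0$ at $\sigma p$, and $v^{\rm T}\psi=0$ at the other points. So
$G\psi$ has a simple pole at $\sigma p$, and is finite and nonzero at the other
points.

The product of the matrices $G$ over the closed chain therefore acts on the
eigenvector bundle as a meromorphic function with the divisor
$\sum(p_i-\sigma p_i)$. By Abel's theorem and (\ref{sum}), $2\tau$ is the period
vector of an integer cycle $\gamma$. Hence $4\tau=\Pi_c(\gamma-\sigma\gamma)$.

By discreteness and continuity, there are rational cycles
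$\gamma_1,\dots,\gamma_d\in H^-$, locally constant in $c$, such that the vectors
$\Pi_c\gamma_i$ form a basis of the period lattice of the torus. These vectors are
real, so complex conjugation on $C_c$ fixes the $\gamma_i$. It also reverses the
intersection form. Hence the $\gamma_i$ span a Lagrangian subspace
$\Lambda\subset H^-$, which $\Pi_c$ maps isomorphically onto $\C^d$.

By Kronecker's theorem, the trajectories on the torus fail to be dense iff
\[
f(c)=\det(\nu,\Pi_cw_1,\dots,\Pi_cw_{d-1})=0
\]
for some independent rational combinations $w_1,\dots,w_{d-1}$ of the $\gamma_i$.
There are countably many such functions $f$, and they are holomorphic in $c$. By
Baire's theorem, it suffices to show that none of them vanishes identically.

Suppose that $f\equiv0$. Analytic continuation along loops in $\C^N\setminus\cD$
gives
\[
\det(\nu,\Pi_c\rho w_1,\dots,\Pi_c\rho w_{d-1})=0
\]
for all $\rho$ in the monodromy group. By Lemma \ref{monodromy} this holds for all
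$\rho\in{\rm Sp}(H^-)$. Every linear automorphism of $\Lambda$ extends to such a
$\rho$. So $\nu$ lies in every hyperplane of $\C^d$, which contradicts $\nu\ne0$.
\qed

\begin{theorem}\label{main}
Every integrable discretization of the Euler--Manakov top conserves all Manakov
integrals. For $h$ small enough, the integrable discretizations are in one--to--one
correspondence, by formula {\rm(\ref{NF})}, with the smooth functions
$\eps(M,h)=e+h{\cal J}^{-1}\nu+O(h^2)$ satisfying {\rm(\ref{master})}.
\end{theorem}
{\bf Proof.} For $n=3$ the integrals are linear combinations of $H$ and $|M|^2$. Let
$n\geq4$. By Lemma \ref{ham}, the generator is $Y_h=X_{S_h}$. Conservation of energy
means $Y_h(H)=0$, that is, $X_H(S_h)=0$. So $S_h$ is constant on the closures of the
trajectories of the top. By Proposition \ref{nonres}, $X_i(S_h)=0$ on a dense set,
and hence everywhere. Thus $Y_h(c_i)=0$, and $F_h$ is isospectral. The rest follows
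from Theorem \ref{normal}. \qed
\vspace{2mm}

{\bf Corollary.} For an integrable discretization, the parameters $\eps_j$ are
constant along the solutions of $M_{m+1}=F_h(M_m)$. These solutions are
\begin{equation}\label{sol}
M_m=\Phi^{m\tau}M_0,\qquad \tau=\cA\big(\eps(M_0,h),M_0\big)=h\nu+O(h^2).
\end{equation}
Indeed, $\tau$ is invariant under the flows by Proposition \ref{shift}, and $\cA$
depends on $M$ only through the integrals. Thus any formula for the continuous
hierarchy, for instance in theta functions, solves the discrete equations as well.
One has only to replace $t\nu$ by $m$ times the vector of abelian integrals
(\ref{Abel}).

\section{Lift to the group}

A {\it lift} of a discretization $F_h$ is a smooth family of maps
\[
(g,M)\mapsto\big(gW(M,h),F_h(M)\big),\qquad W^{\rm T}MW=F_h(M),\qquad W(M,0)=I,
\]
with $W\in{\rm SO}(n)$. These are the families over $F_h$ which start at the
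identity, commute with left translations, and conserve the spatial momentum.

\begin{theorem}\label{lift}
Let $F_h$ be an integrable discretization. Let $\omega$ be the product of the
reflections in its normal form, and let $\beta$ be the form {\rm(\ref{betaNF})}. For
$h$ small enough:

{\rm(a)} The symplectic lifts are exactly those with $W=e^\xi\omega$, where $\xi(M,h)$
is smooth, commutes with $M$, vanishes for $h=0$, and satisfies
\begin{equation}\label{xi}
\la\xi,dM\ra=dS-\beta
\end{equation}
for a smooth function $S(M,h)$.

{\rm(b)} Such a lift is the time--one map of the Hamilton function
\begin{equation}\label{cH}
\cH=S-\sum_{j=(l,k)}\int_{e_l}^{\eps_j(M,h)}
\frac{\partial\alpha_k(x,M)}{\partial x}\,\frac{dx}{x},
\end{equation}
which is in involution with all $c_{pq}$.

{\rm(c)} There exists a symplectic lift with $W=I+h\Omega(M)+O(h^2)$.
\end{theorem}
{\bf Proof.} (a) For any lift, the matrix $W\omega^{-1}$ commutes with $M$ and is
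close to $I$. Let $\xi$ be its logarithm. By Theorem \ref{criterion}, the lift is
symplectic iff $\beta+\la\xi,dM\ra$ is closed. On a ball this is equivalent to
(\ref{xi}).

(b) Put $K(\eps,M)=\sum_j\int_{e_l}^{\eps_j}\chi_k\,dx$. Let $d_MK$ be its
differential at fixed $\eps$, evaluated at $\eps=\eps(M,h)$. Integration by parts
shows that the differential of the sum in (\ref{cH}) is $\beta-d_MK$. Hence
\begin{equation}\label{dH}
d\cH=\la\xi,dM\ra+d_MK .
\end{equation}
Both terms vanish on the fields $X_i$, so $\cH$ is in involution with the integrals.

Consider the dense invariant open set where $M$ has simple spectrum and the $X_i$ are
independent. There $\xi$ is a combination of the gradients of the Casimir functions.
So (\ref{dH}) reads $d\cH=\sum t_{pq}\,dc_{pq}$, with unique smooth coefficients. By
Lemma \ref{flow}, our lift moves the point $(g,M)$ along the flows of the $c_{pq}$
for the times $t_{pq}(M)$. Taking the Lie derivative of $d\cH$ along $X_i$, we find
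$X_i(t_{pq})=0$. So these times are constant along the flows, and the lift is the
time--one map of $\cH$. By continuity this holds everywhere.

(c) Write $\beta=\la\zeta,dM\ra$. The contraction of $\varpi$ with the vector field
$[M,\zeta]$ is $-\beta$, which is closed on the orbits by (\ref{master}). By Lemma
\ref{ham}, $[M,\zeta]=X_S$, where $S=0$ for $h=0$. Then $\xi=\nabla S-\zeta$ has the
properties listed in (a). By (b), the corresponding $\cH$ is of the form
$h(H+f)+O(h^2)$ with $X_f=0$. Replacing $S$ by $S-hf$, we obtain
$\cH=hH+O(h^2)$, as required. \qed

\section{Examples}

The Moser--Veselov map, on its branch close to the identity, is covered by Theorems
\ref{main} and \ref{lift}. We give three further examples. The first one is an
explicit scheme for an arbitrary matrix $B$.

\begin{proposition}
For small $h$, the map $T_n(hb_n/2)\circ\dots\circ T_1(hb_1/2)$, followed by
$g\mapsto-g$, is the time--one map of
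\[
\cH=\sum_k\int_0^{hb_k/2}\chi_k(x,M)\,dx=hH+O(h^3).
\]
So it is a symplectic second order discretization of {\rm(\ref{top})}, which
conserves all Manakov integrals and the spatial momentum.
\end{proposition}
{\bf Proof.} The product of the maps $T_k(0)$ is $(g,M)\mapsto(-g,M)$. Now apply Lemma
\ref{flow} and (\ref{H}), and recall that $\chi_k$ is even. \qed
\vspace{2mm}

The $n$ eigenvalues $\alpha_k(hb_k/2,M)$ are integrals, so they have to be computed
only once per trajectory. The eigenvectors are proportional to columns of adjugate
matrices, and every step uses only rational operations.

The second example is the continuous motion itself.

\begin{proposition}
For small $h$, the time--$h$ map of {\rm(\ref{top})} is a product of $d$ plane
rotations {\rm(\ref{T})} on $U$, and a product of $N$ such rotations on
${\rm SO}(n)\times U$. Their parameters are real analytic functions of $h$ and of the
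integrals.
\end{proposition}
{\bf Proof.} On $U$, solve $\cA(\eps,M)=h\nu$. On the group, replace the range in
(\ref{nodes}) by $1\le k\le n-2l+1$, and define $\cA_{pq}$ by (\ref{Abel}) for all
$2p+q\le n$. By Lemma \ref{flow}, $\cT(\eps)$ is then the shift along the flows of all
$c_{pq}$ for the times $\cA_{pq}$. The proof of Lemma \ref{interp} goes through, with
all weights and all numbers of roots increased by one. So we can solve
$\cA_{pq}=h\nu_{pq}$ by the analytic implicit function theorem. \qed
\vspace{2mm}

Finally, let $n=3$. Identify $M$ with the vector $\bM$ for which $Mx=\bM\times x$.
Let $A$ be the inverse inertia tensor, and put $B=({\rm tr}\,A)A-A^2$. Then
(\ref{top}) becomes $\dot\bM=\bM\times A\bM$, with the integral $E=\bM\cdot A\bM$. The
maps of \cite{BLS} are defined by
\begin{equation}\label{BLS}
\widehat\bM-\bM=\frac{h\gamma}4\;{\bf s}\times A{\bf s},\qquad
{\bf s}=\bM+\widehat\bM,
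\end{equation}
with a scalar function $\gamma=1+O(h)$.

\begin{proposition}
For $\bM\ne0$ and small $h$, the map {\rm(\ref{BLS})} is the single reflection $R$
with the mirror
\[
v={\bf s}/|{\bf s}|,\qquad \lambda=h\gamma|{\bf s}|^2/8 .
\]
It is Poisson iff $d\lambda\wedge dE=0$ on the spheres $|\bM|={\rm const}$. For the
choice $\gamma=4|\bM|^2/|{\bf s}|^2$ from {\rm\cite{BLS}}, a symplectic lift is
\[
\widehat g=g\,\exp(h\alpha M)\,R_0R,\qquad \alpha=v^{\rm T}Av,\qquad
R_0=I-2\bM\bM^{\rm T}/|\bM|^2 .
\]
\end{proposition}
{\bf Proof.} By (\ref{BLS}), $\bM=\frac12{\bf s}-\lambda\,v\times Av$. Hence
$\bM\times v=\lambda(\alpha v-Av)$, which is (\ref{mirror}). Also
$\widehat\bM=-R\bM$, which is the vector form of $\wM=RMR$.

The reflection $R_0$ belongs to a mirror with $\lambda=0$, and it does not change $M$.
So our map is special, with $\omega=R_0R$ and $\beta=\lambda\,d\alpha$. The equation of
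the spectral curve reads $E=\alpha|\bM|^2+\lambda^2P_0(\alpha)$. On the spheres it
gives
\[
d\lambda\wedge dE=\big(|\bM|^2+\lambda^2P_0'(\alpha)\big)\,d\lambda\wedge d\alpha .
\]
The factor in brackets is positive for small $h$, so the criterion follows from
Theorem \ref{criterion}.

For the indicated $\gamma$ we have $\lambda=h|\bM|^2/2$. With $\xi=h\alpha M$ we get
$\beta+\la\xi,dM\ra=d(h\alpha|\bM|^2/2)$, and Theorem \ref{criterion} applies again.
\qed
\vspace{2mm}

So the criterion of \cite{BLS} is the case of one reflection in Theorem
\ref{criterion}, and it can be checked without elliptic functions.

\section{Conclusions}

We have described all smooth Poisson discretizations of the Euler--Manakov top which
conserve the energy and the Casimir functions. They conserve all Manakov integrals,
and they are products of reflections whose parameters satisfy one closedness
condition. Each of them lifts to a symplectic discretization of the motion in the rest
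frame, and the lifts are solved by the flows of the continuous hierarchy.

The normal form was obtained on arbitrarily large balls, but for step sizes which are
small depending on the ball. It would be interesting to know how many real reflections
are needed for a large step.

We also assumed that the $a_i$ are distinct. For symmetric bodies the spectral curve is
always singular and there are additional, non--commuting integrals, so a different
statement has to be expected.

Finally, we have not treated the third question of \cite{BLS}, on the place of these
maps in the $r$--matrix theory.

\appendix

\section{Proof of Lemma \ref{indep}}

Put $L=A+\eps M$ with $M\in\so(n,\C)$, so that $L(-\eps)^{\rm T}=L(\eps)$. For odd $k$
with $1\le k\le j\le n-1$, let $I_{jk}$ be the coefficient of $\eps^{k+1}$ in
${\rm tr}\,L^{j+1}$. Its gradient is a nonzero multiple of the coefficient of $\eps^k$
in $L^j$. The $I_{jj}$ are Casimir functions, and there are $d$ functions $I_{jk}$ with
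$k<j$. By Newton's formulas, the $I_{jk}$ and the $c_{pq}$ generate the same algebra. So
it suffices to consider the Hamiltonian vector fields of the $I_{jk}$ with $k<j$.

A linear relation among them means that the constant term of the Laurent polynomial
\[
Z(\eps)=\sum_{j=0}^{n-1}t_j(\eps)L^j,\qquad
t_j(\eps)=\sum_{k\ {\rm odd},\ 1\le k<j}t_{jk}\,\eps^{-k},
\]
commutes with $M$. Let $Z_+$ be the part of $Z$ with positive powers of $\eps$. Then
$[L,Z_+]$ contains only positive powers, and $[L,Z-Z_+]$ contains only non--positive
ones. Their sum is zero, so both vanish.

Assume that $L(\eps)$ is cyclic for all $\eps\in\C$. Then
$Z_+=\sum_{j=0}^{n-1}s_j(\eps)L^j$ with unique polynomials $s_j$. They are odd, because
$Z_+(-\eps)^{\rm T}=-Z_+(\eps)$. Thus
\begin{equation}\label{Zminus}
Z-Z_+=\sum_j\rho_j(\eps)\,(M+\eps^{-1}A)^j,\qquad \rho_j=\eps^j(t_j-s_j).
\end{equation}
Each $\rho_j$ is a polynomial without a constant term, and its exponents have the parity
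of $j+1$. If the relation is nontrivial, then some $\rho_j$ is nonzero. Write
\[
\sum_j\rho_j(\eps)\,y^j=\eps^mf(y)+\eps^{m-1}f_1(y)+\dots,\qquad m\ge1,\quad f\neq0 .
\]
The left--hand side of (\ref{Zminus}) is bounded as $\eps\to\infty$, so $f(M)=0$. Since
$\deg f\le n-1$, this is impossible for a cyclic $M$. The first statement is proved.

For even $n$ we need one more case. Suppose that $M$ is diagonalizable, with a
two--dimensional kernel and simple nonzero eigenvalues. Let $Q$ be the spectral
projector onto the kernel, and suppose that $QAQ$ is not a multiple of $Q$. Now $f$ must
be a multiple of the minimal polynomial of $M$, which has degree $n-1$ and a simple root
at $0$. By the parity of $\rho_{n-1}$, the number $m$ is even, so $m\geq2$. Therefore the
coefficient of $\eps^{m-1}$ in (\ref{Zminus}) vanishes too. Multiplying it by $Q$ on both
sides, we get $f_1(0)Q+f'(0)QAQ=0$, a contradiction. So the vector fields are independent
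in this case as well.

It remains to estimate the set of the matrices not covered so far. If $A+M$ is not
cyclic, then $(A+M-\alpha I)V=0$ for some $\alpha$ and some plane $V\subset\C^n$. This
plane is isotropic for the quadratic form $A-\alpha I$. For $\alpha\ne a_i$, such planes
form a variety of dimension at most $2n-7$. For $\alpha=a_i$ the form has corank one, and
the dimension is at most $\max(n-3,2n-7)$. So the pairs $(\alpha,V)$ form a variety of
dimension at most $2n-6$. For each pair, the admissible $M$ form an affine space of
codimension $\binom n2-\binom{n-2}2=2n-3$. Hence the matrices $M$ with non--cyclic $A+M$
have codimension at least three. Those with non--cyclic $A+\eps M$ for some $\eps$ have
codimension at least two.

The same count, with $0$ in place of $A$, shows that the matrices $M$ having an
eigenspace of dimension greater than one for a nonzero eigenvalue have codimension at
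least three. For odd $n$, so do the matrices with a kernel of dimension greater than one.
For even $n$, the latter form the irreducible hypersurface ${\rm Pf}\,M=0$. The
conditions imposed on $M$ in the additional case above define a Zariski open subset of
this hypersurface. It is not empty, since it contains block diagonal matrices whose
kernel is a coordinate plane. So its complement has codimension at least two in
$\so(n,\C)$. \qed

\section{Proof of Lemma \ref{monodromy}}

We use the standard facts on dual varieties \cite[Ch.~1]{GKZ} and on vanishing cycles
\cite{L}. In homogeneous coordinates $(\eps:\alpha:w)$, the fixed set of $\sigma$ consists
of the line $\eps=0$ and the point $o=(1:0:0)$. Let $\Sigma$ be the quotient of its
complement by $\sigma$. This is a smooth irreducible surface.

The homogenized monomials $\eps^{2p}\alpha^q$ in (\ref{P}), divided by $\eps^2$, are all
the $\sigma$--invariant monomials of degree $n-2\ge2$. They embed $\Sigma$, because their
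ratios include the coordinates $\alpha/w$, $\eps^2/w^2$ and $w/\alpha$, $\eps^2/\alpha^2$
of the two charts covering it. Adding $P_0$, we get an embedding of $\Sigma$ into
${\mathbb P}^N$, under which the curves $C_c$ correspond to hyperplane sections.

The curve $C_c$ is smooth at its points with $\eps=0$, because the $a_i$ are distinct.
Therefore $\cD=\cD_1\cup\cD_2$, where $\cD_1$ is the closure of the set of hyperplanes
tangent to $\Sigma$, and $\cD_2$ is the set of curves singular at $o$. The variety $\cD_1$
is irreducible and proper. For odd $n$, the set $\cD_2$ has codimension two. For even $n$,
it is the hyperplane $c_{n/2,0}=0$. By biduality, $\cD_1$ is not a hyperplane.

The group $\pi_1(\C^N\setminus\cD)$ is generated by meridians around the components of
codimension one, and the meridians around one component are conjugate. We compute their
action on $H^-$.

If $n$ is even, a generic curve in $\cD_2$ has an ordinary node at $o$ and no other
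singularity. Near $o$ the involution acts as $(\alpha,w)\mapsto(-\alpha,-w)$, so it
preserves the vanishing cycle together with its orientation. This cycle is thus orthogonal
to $H^-$. By the Picard--Lefschetz formula, the meridian acts trivially on $H^-$.

If $\cD_1$ is a hypersurface, then by biduality its generic point defines a section of
$\Sigma$ with exactly one singular point, an ordinary node. So $C_c$ has two nodes, with
disjoint vanishing cycles $\delta_0$ and $\sigma\delta_0$. The meridian acts on $H^-$ as
the transvection
\[
x\mapsto x\pm\tfrac12\,(x\cdot\delta)\,\delta,\qquad \delta=\delta_0-\sigma\delta_0 .
\]
Hence the monodromy group $\Gamma$ is generated by transvections along vectors $\delta$
which form, up to sign, one $\Gamma$--orbit.

Along the loop $c_{pq}(t)=e^{2ipt}c_{pq}$, $0\le t\le\pi$, the curves are obtained from
$C_c$ by rescaling $\eps$. The monodromy of this loop is $\sigma$, so $-1\in\Gamma$. In
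particular, $\cD_1$ is indeed a hypersurface, and no nonzero vector of $H^-$ is orthogonal
to all the $\delta$. A nonzero $\Gamma$--invariant subspace therefore contains one of the
$\delta$, hence all of them, and these span $H^-$. So $\Gamma$ acts irreducibly.

The Lie algebra of the Zariski closure of $\Gamma$ contains the operators
$x\mapsto(x\cdot\delta)\,\delta$. The subalgebra generated by them also acts irreducibly,
since a subspace invariant under these operators is $\Gamma$--invariant. By
\cite[Lemme~5.11]{D}, an irreducible subalgebra of a symplectic Lie algebra in
characteristic zero which is generated by operators of this form is the whole symplectic
Lie algebra. This proves the lemma. \qed

\begin{thebibliography}{WWW}

\bibitem[AM]{AM} M.~Adler, P.~van Moerbeke. Linearization of Hamiltonian systems, Jacobi
varieties and representation theory. {\em Adv. Math.} {\bf 38} (1980) 318--379.

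\bibitem[BLS]{BLS} A.I.~Bobenko, B.~Lorbeer, Yu.B.~Suris. Integrable discretizations of
the Euler top. {\em J. Math. Phys.} {\bf 39} (1998) 6668--6683; solv-int/9803016.

\bibitem[D]{D} P.~Deligne. La conjecture de Weil. I. {\em Publ. Math. IH\'ES} {\bf 43}
(1974) 273--307.

\bibitem[DLT]{DLT} P.~Deift, L.-Ch.~Li, C.~Tomei. Loop groups, discrete versions of some
classical integrable systems, and rank 2 extensions. {\em Mem. Amer. Math. Soc.} {\bf 479}
(1992).

\bibitem[F1]{F1} Yu.N.~Fedorov. B\"acklund transformations on coadjoint orbits of the loop
algebra $\widetilde{\rm gl}(r)$. {\em J. Nonlinear Math. Phys.} {\bf 9}, Suppl.~1 (2002)
29--46.

\bibitem[F2]{F2} Yu.N.~Fedorov. Integrable flows and B\"acklund transformations on extended
Stiefel varieties with application to the Euler top on the Lie group SO(3). {\em J.
Nonlinear Math. Phys.} {\bf 12}, Suppl.~2 (2005) 77--94; nlin/0505045.

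\bibitem[GKZ]{GKZ} I.M.~Gelfand, M.M.~Kapranov, A.V.~Zelevinsky. Discriminants, resultants,
and multidimensional determinants. Birkh\"auser, Boston, 1994.

\bibitem[GM]{GM} Z.~Ge, J.E.~Marsden. Lie--Poisson Hamilton--Jacobi theory and Lie--Poisson
integrators. {\em Phys. Lett. A} {\bf 133} (1988) 134--139.

\bibitem[GW]{GW} V.L.~Ginzburg, A.~Weinstein. Lie--Poisson structure on some Poisson Lie
groups. {\em J. Amer. Math. Soc.} {\bf 5} (1992) 445--453.

\bibitem[HK]{HK} R.~Hirota, K.~Kimura. Discretization of the Euler top. {\em J. Phys. Soc.
Japan} {\bf 69} (2000) 627--630.

\bibitem[HKR]{HKR} A.N.W.~Hone, V.B.~Kuznetsov, O.~Ragnisco. B\"acklund transformations for
the sl(2) Gaudin magnet. {\em J. Phys. A} {\bf 34} (2001) 2477--2490; nlin/0007041.

\bibitem[HV]{HV} E.~Hairer, G.~Vilmart. Preprocessed discrete Moser--Veselov algorithm for
the full dynamics of a rigid body. {\em J. Phys. A} {\bf 39} (2006) 13225--13235.

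\bibitem[KS]{KS} V.B.~Kuznetsov, E.K.~Sklyanin. On B\"acklund transformations for many--body
systems. {\em J. Phys. A} {\bf 31} (1998) 2241--2251.

\bibitem[KV]{KV} V.B.~Kuznetsov, P.~Vanhaecke. B\"acklund transformations for
finite--dimensional integrable systems: a geometric approach. {\em J. Geom. Phys.} {\bf 44}
(2002) 1--40.

\bibitem[L]{L} K.~Lamotke. The topology of complex projective varieties after S.~Lefschetz.
{\em Topology} {\bf 20} (1981) 15--51.

\bibitem[M]{M} S.V.~Manakov. Note on the integration of Euler's equations of the dynamics of
an $n$--dimensional rigid body. {\em Funct. Anal. Appl.} {\bf 10} (1976) 328--329.

\bibitem[Ma]{Ma} B.~Malgrange. Ideals of differentiable functions. Oxford University Press,
1966.

\bibitem[MF]{MF} A.S.~Mishchenko, A.T.~Fomenko. Euler equations on finite--dimensional Lie
groups. {\em Math. USSR Izv.} {\bf 12} (1978) 371--389.

\bibitem[MV]{MV} J.~Moser, A.P.~Veselov. Discrete versions of some classical integrable
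systems and factorization of matrix polynomials. {\em Commun. Math. Phys.} {\bf 139} (1991)
217--243.

\bibitem[MZ]{MZ} R.I.~McLachlan, A.~Zanna. The discrete Moser--Veselov algorithm for the free
rigid body, revisited. {\em Found. Comput. Math.} {\bf 5} (2005) 87--123.

\bibitem[PS]{PS} M.~Petrera, Yu.B.~Suris. On the Hamiltonian structure of Hirota--Kimura
discretization of the Euler top. {\em Math. Nachr.} {\bf 283} (2010) 1654--1663.

\bibitem[Su]{Su} Yu.B.~Suris. The problem of integrable discretization: Hamiltonian approach.
Birkh\"auser, Basel, 2003.

\bibitem[T]{T} A.V.~Tsiganov. On discretization of the Euler top. arXiv:1803.06511 (2018).

\bibitem[TU]{TU} C.-L.~Terng, K.~Uhlenbeck. B\"acklund transformations and loop group
actions. {\em Comm. Pure Appl. Math.} {\bf 53} (2000) 1--75.

\bibitem[V]{V} A.P.~Veselov. Integrable systems with discrete time and difference operators.
{\em Funct. Anal. Appl.} {\bf 22} (1988).

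\bibitem[Z]{Z} F.~Zullo. B\"acklund transformations and Hamiltonian flows. {\em J. Phys. A}
{\bf 46} (2013) 145203; arXiv:1207.0387.

\end{thebibliography}
\end{document}
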